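# Asymptotically optimal approximation of greedy covering systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peis, Verschae and Wierz introduced *greedy systems*, a class of integer covering problems that contains contra-polymatroids, knapsack cover and submodular cover. They gave a $(2\delta+1)$-approximation, where $\delta$ measures the spread of the coefficients in a column. We obtain the ratio $(1+o(1))\ln\delta$ for all systems to which their proof applies. The leading constant is optimal unless P = NP, and it is half of what Wolsey's greedy method gives. For intersections of such systems with nonnegative ranks, in which each column occurs at most $\Delta$ times, we obtain $(1+o(1))\ln(\Delta\delta)$.

The original proof uses a monotonicity property that its axioms do not imply on every lattice. Under the axioms alone, we show that the worst integrality gap is $(1+o(1))\delta$, and we give an algorithm with this ratio.

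## 1. Introduction

### 1.1 Greedy systems

Consider the problem $\min\{c\cdot x: Ax\ge r,\ x\in\mathbb Z_+^E\}$ with $A,c\ge0$. Rows are identified with their supports. These form a family $\mathcal L\subseteq 2^E$ containing $\emptyset$ and $E$, and $r(\emptyset)\le0$. Following [PVW], $(A,r)$ is a *greedy system* if:

- **(P1), (P2)** $r$ and every column of $A$ are nondecreasing under inclusion of rows.
- **(P3)** $\mathcal L$ is closed under union and is a modular lattice under inclusion.
- **(P4)** For all rows $S,T$ and all $e\in T\setminus(S\wedge T)$,
$$\frac{r(T)-r(S\wedge T)}{a_{T,e}}\le\frac{r(S\cup T)-r(S)}{a_{S\cup T,e}}.$$

Let $\phi_eS$ be the largest row contained in $S\setminus\{e\}$. The *truncation* $A'$ has entries
$$a'_{S,e}=\min\{a_{S,e},\ r(S)^+-r(\phi_eS)^+\}.$$
It has the same integer solutions as $A$. Hence $\mathrm{LP}=\min\{c\cdot x:A'x\ge r,\ x\ge0\}$ is at most the integer optimum.

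We use three parameters from [PVW].

- $\delta\ge1$ is the least number such that $a'_{E,e}\le\delta a'_{S,e}$ for every positive entry $a'_{S,e}$ with $r(\phi_eS)\ge0$ or $a'_{S,e}=a_{S,e}$.
- $\sigma=0$ if $r\ge0$, and $\sigma=1$ otherwise.
- $b=1$ if $(r(S)^+-r(\phi_eS)^+)/a'_{S,e}$ is an integer whenever $a'_{S,e}>0$, and $b=2$ otherwise.

Call a greedy system **regular** if
$$\frac{r(S)-r(\phi_eS)}{a_{S,e}}\le\frac{r(T)-r(\phi_eT)}{a_{T,e}}\qquad\text{whenever } e\in S\subseteq T. \tag{1}$$
Every greedy system on $\mathcal L=2^E$ is regular. So is every greedy system whose columns each take a single nonzero value. This covers all single-system applications in [PVW].

Lemma 3 of [PVW] asserts (1) for every greedy system, and their feasibility proof depends on it. Section 7 shows that the lemma can fail and that their algorithm can then return an infeasible vector. Regularity is therefore an implicit hypothesis of their theorem.

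### 1.2 Previous results

The main theorem of [PVW] gives cost at most $(b\delta+\sigma)\mathrm{LP}$. For intersections of systems, that paper gives the ratio $k(\delta+1)$, where $k$ is a witness-cover parameter.

For the special case of submodular cover, Wolsey's greedy algorithm [W] has ratio $1+\ln\delta$. A later talk by Peis, Rieken, Verschae and Wierz [PRVW] considers a best-ratio greedy rule for weighted systems on $2^E$; we could not consult its precise bounds. Wolsey's argument extends to regular systems and gives
$$b(1+\ln\delta)+\sigma. \tag{2}$$
We treat (2) as known and as the bound to beat. A short proof is in Section 6. In general (2) is $2\ln\delta+O(1)$.

For explicitly given covering integer programs with at most $\Delta$ nonzeros per column, Kolliopoulos and Young [KY] obtain $O(\log\Delta)$, even with upper bounds on the variables. Chen, Harris and Srinivasan [CHS] obtain leading constant 1, and Chekuri and Quanrud [CQ] obtain $\ln\Delta+\ln\ln\Delta+O(1)$. For several general submodular constraints, [CIQVZ, BCK] give bicriteria algorithms that cover each constraint only partially.

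### 1.3 New results

We assume an oracle that, given $X\subseteq E$, returns the entries and rank of the largest row disjoint from $X$. Data are rational with a known bound on their bit length. The value $\delta$, or an upper bound used in its place, is given.

**Theorem 1.** For regular greedy systems, a deterministic polynomial-time algorithm finds a feasible integer solution of cost at most $\rho\cdot\mathrm{LP}$, where
$$\rho=\begin{cases}\ln\delta+\ln\ln(3\delta)+O(1)&\text{if } r\ge0,\\[2pt] \ln\delta+O\big(\sqrt{\ln(3\delta)}\big)&\text{in general.}\end{cases}$$

**Theorem 2.** Suppose we are given a list of regular greedy systems on column sets $E_i\subseteq E$. Each has parameter at most $\delta$, and each column lies in at most $\Delta$ of the sets $E_i$. Let LP be the optimum over all their truncated rows. An algorithm with expected polynomial running time finds a common integer solution of cost at most $\rho\cdot\mathrm{LP}$, where
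$$\rho=\begin{cases}\ln(\Delta\delta)+\ln\ln(3\Delta\delta)+O(1)&\text{if all ranks are nonnegative,}\\[2pt] O(\ln(3\Delta\delta))&\text{in general.}\end{cases}$$

Theorem 2 assumes no relation between the coefficients of different systems. Taking one nontrivial row per system recovers the bound of [CQ] for programs without upper bounds.

**Theorem 3.** For every greedy system, regular or not, a deterministic polynomial-time algorithm finds a feasible integer solution of cost at most $(\delta+\ln\delta+1+\sigma)\mathrm{LP}$.

This is smaller than $2\delta+\sigma$ for every $\delta>1$. Section 7 gives the following lower bounds.

- Regular systems with $r\ge0$ have integrality gaps approaching $\ln\delta$ or more. They are NP-hard to approximate within $\ln\delta-O(\ln\ln\delta)$.
- General greedy systems have integrality gaps approaching $\delta$.
- Any algorithm that follows one chain of rows and rounds up each multiplicity can be forced to pay nearly $2\ln\delta\cdot\mathrm{LP}$. This includes the algorithm of [PVW] and the algorithm behind (2).

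The main new idea is to maintain a probability distribution over chains, which *share* the purchased copies of each column. This removes the loss from rounding up. A column that is still useful on only a small fraction of the chains is then added to them for free. Lemma 6 shows that all these free additions together cost only a small fraction of each row's demand, however many there are.

## 2. A normal form

For $X\subseteq E$, let $S_X$ be the largest row disjoint from $X$. Every row has this form, and $S_{X+e}=\phi_eS_X$. Define
$$R(X)=r(S_X)^+,\qquad d_e(X)=R(X)-R(X+e),\qquad a_e(X)=a'_{S_X,e}.$$
The truncated constraints are $a(X)\cdot x\ge R(X)$ for all $X\subseteq E$.

Put $\alpha_e=a_e(\emptyset)/\delta$. Put $m_e(X)=d_e(X)/a_e(X)$, with $m_e(X)=0$ when $d_e(X)=0$. Call $X$ *exceptional for $e$* if $0<a_e(X)<\alpha_e$.

**Lemma 4.**

(a) The functions $R,d_e,a_e$ are nonnegative and nonincreasing, and $R(E)=0$. Moreover $a_e\le d_e\le R$ and $a_e\le\delta\alpha_e$, and $a_e(X)>0$ if and only if $d_e(X)>0$.

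(b) If $X$ is exceptional for $e$, then $\sigma=1$ and $a_e(X)=d_e(X)=R(X)$.

(c) In a regular system, $d_e(X\cup Y)\le m_e(X)\,a_e(Y)$ for all $X,Y$.

(d) If $\alpha_e>0$, then $d_e(X\cup Y)\le\lceil d_e(X)/\alpha_e\rceil\,a_e(Y)$ for all $X,Y$.

(e) The systems $Ax\ge r$ and $A'x\ge r$ have the same nonnegative integer solutions.

*Proof.* (a) Write $g_e(S)=r(S)-r(\phi_eS)$. Let $e\in S\subseteq T$ and $T'=S\cup\phi_eT$. Since $S\wedge\phi_eT=\phi_eS$, (P4) gives
$$\frac{g_e(S)}{a_{S,e}}\le\frac{r(T')-r(\phi_eT)}{a_{T',e}}\le\frac{g_e(T)}{a_{S,e}}. \tag{3}$$
So $g_e$ is nondecreasing. This also proves (1) when $\mathcal L=2^E$, because then $T'=T$, and when the columns are constant on their supports.

Now $d_e(X)=\min\{r(S_X)^+,g_e(S_X)\}$ and $a_e(X)=\min\{a_{S_X,e},d_e(X)\}$ are minima of nonincreasing functions. If $d_e(X)>0$, then $e\in S_X$, so $a_e(X)>0$. The remaining claims are immediate.

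(b) By the definition of $\delta$, we have $r(\phi_eS_X)<0$ and $a_e(X)<a_{S_X,e}$. The claim follows.

(c) Where $d_e(X)>0$, writing $S=S_X$, we have
$$m_e(X)=\max\left\{1,\ \frac{g_e(S)}{a_{S,e}}-\frac{(-r(\phi_eS))^+}{a_{S,e}}\right\}.$$
The first fraction is nondecreasing in $S$ by (1). The second is nonincreasing by (P1) and (P2). Thus $m_e$ is nonincreasing in $X$, and
$$d_e(X\cup Y)=m_e(X\cup Y)\,a_e(X\cup Y)\le m_e(X)\,a_e(Y).$$

(d) We may assume $d_e(X\cup Y)>0$, so the ceiling is at least 1. If $a_e(Y)\ge\alpha_e$, the right side is at least $d_e(X)$. Otherwise it is at least $a_e(Y)=d_e(Y)$, by (b). Either value is at least $d_e(X\cup Y)$.

(e) We repeat the argument of [PVW], which needs only (a). One direction holds because $A'\le A$. For the other, let $x$ be integral with $Ax\ge r$, and use downward induction on $X$. If no entry of row $S_X$ on the support of $x$ is reduced by truncation, there is nothing to prove. Otherwise some $e\notin X$ has $x_e\ge1$ and $a_e(X)=d_e(X)$. Then
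$$a(X)\cdot x\ge d_e(X)+a(X+e)\cdot x\ge R(X).\qquad\square$$

**Preprocessing.** Delete the columns with $\alpha_e=0$, since they have $d_e\equiv0$. Let $E_0$ be the set of zero-cost columns, and buy $\lceil d_e(\emptyset)/\alpha_e\rceil$ copies of each. By (d), these contribute at least $\sum_{e\in E_0}d_e(Y)\ge R(Y)-R(Y\cup E_0)$ to row $Y$.

We may therefore replace $R(X)$ and $a_e(X)$ by $R(X\cup E_0)$ and $a_e(X\cup E_0)$, keeping $\alpha_e$. This preserves (a)–(d) and does not increase LP. From now on $c_e>0$, $\alpha_e>0$ and $R(\emptyset)>0$.

**Lemma 5.** For a single system, every optimal LP solution $x^*$ is supported on $E'=\{e:c_e\le\mathrm{LP}\}$. In particular, $R(E')=0$.

*Proof.* Suppose $x^*_e>0$ and $c_e>\mathrm{LP}$. Then $x_e^*<1$. Set this coordinate to zero and divide the others by $1-x_e^*$. The result is feasible because $a_e\le R$. Its cost is $(\mathrm{LP}-c_ex_e^*)/(1-x_e^*)<\mathrm{LP}$, a contradiction. Finally, $R(E')\le a(E')\cdot x^*=0$. $\square$

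We run each single-system algorithm on every set $E'=\{e:c_e\le\kappa\}$ with $R(E')=0$, using only columns in $E'$, and return the cheapest result. There are at most $|E|$ such sets. Every run will produce a feasible solution, and we analyse the cost for $\kappa=\mathrm{LP}$.

## 3. Sharing copies among chains

Fix a regular system and a number $\varepsilon\in\{1/2,1/3,\dots\}$. A *state* consists of:

- a probability distribution $\mu$ on subsets of $E$;
- a vector $z\in\mathbb Z_+^E$ counting the copies used;
- a set $D$ of *retired* columns, contained in every set in the support of $\mu$.

Initially $\mu$ is concentrated on $\emptyset$, $z=0$ and $D=\emptyset$. A bar denotes an average under $\mu$, as in $\bar R$ and $\bar a_e$.

A *move along $e$* chooses $0\le\nu\le\mu$ and transfers mass $\nu(X)$ from $X$ to $X+e$, for every $X$. Its *gain* is the decrease in $\bar R$, namely $\sum_X\nu(X)d_e(X)$. No move increases any $\bar a_f$. We allow two kinds of move.

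- A **paid move with $k$ copies** requires $\sum_X\nu(X)m_e(X)\le(1-\varepsilon)k$. It adds $k$ to $z_e$.
- A **free move** requires $\mu\{X:d_e(X)>0\}\le\varepsilon$. It uses $\nu=\mu$ and adds $e$ to $D$.

**Lemma 6.** If a sequence of paid and free moves reaches $\bar R=0$, then $z$ is feasible.

*Proof.* Fix $Y\subseteq E$. We show that at all times
$$R(Y)-\sum_X\mu(X)R(X\cup Y)\ \le\ (1-\varepsilon)\,a(Y)\cdot z+\varepsilon\big(R(Y)-R(D\cup Y)\big). \tag{4}$$
Initially both sides are zero. A move increases the left side by $\sum_X\nu(X)d_e(X\cup Y)$.

For a paid move, Lemma 4(c) bounds this by $(1-\varepsilon)k\,a_e(Y)$, which is the increase of the right side.

For a free move, only sets with $d_e(X)>0$ contribute. They have total mass at most $\varepsilon$, and each contains $D$. So the increase is at most $\varepsilon\,d_e(D\cup Y)$, which is again the increase of the right side.

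When $\bar R=0$, the left side of (4) equals $R(Y)$. Hence $(1-\varepsilon)R(Y)\le(1-\varepsilon)\,a(Y)\cdot z$. $\square$

Let $q_e$ be the current mass of the sets that are exceptional for $e$, and put
$$\tau_e=\frac{4c_e}{\varepsilon\alpha_e}.$$
Our algorithms use three operations.

**Spend$(e,k)$** makes a paid move with $k$ copies and maximum gain. This is a fractional knapsack problem. Take the sets with $d_e(X)>0$ in order of nonincreasing $a_e(X)$, with fixed tie-breaking, until the capacity $(1-\varepsilon)k$ or the available mass is exhausted. The operation equals $k$ successive calls of Spend$(e,1)$, and the gains of these calls are nonincreasing.

**Retire$(e)$** is allowed when $q_e\le\varepsilon/2$. If $\mu\{d_e>0\}>\varepsilon$, it first moves all mass along $e$ by a paid move with $\lceil\bar m_e/(1-\varepsilon)\rceil$ copies. In either case it then makes a free move along $e$.

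**Finish$(e)$** is allowed when $q_e>\varepsilon/2$. It uses one copy to move mass exactly $\varepsilon/2$ from sets exceptional for $e$, splitting at most one of them. This is a valid paid move, since these sets have $m_e=1$.

**Lemma 7.**

(i) The gain of Spend$(e,1)$ lies between $(1-\varepsilon)\bar a_e$ and $\delta\alpha_e$, where $\bar a_e$ is evaluated before the call.

(ii) The copies used by Retire$(e)$ cost at most $\tau_e$ times its gain.

(iii) Finish is called at most $2\sigma/\varepsilon$ times in total.

*Proof.* (i) The choice $\nu(X)=(1-\varepsilon)\mu(X)/m_e(X)$ on $\{d_e>0\}$ is admissible, because $m_e\ge1$ there. It gains $(1-\varepsilon)\bar a_e$. The upper bound follows from $d_e\le\delta\alpha_em_e$.

(ii) Suppose copies are used, and let $M=\bar m_e-q_e$ be the contribution of the nonexceptional sets to $\bar m_e$. Then
$$M\ge\mu\{d_e>0\}-q_e>\varepsilon/2\ge q_e,\qquad M\le\bar d_e/\alpha_e.$$
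The number of copies is at most
$$1+2(M+q_e)\le(2/\varepsilon+4)M\le 4M/\varepsilon\le\frac{4\bar d_e}{\varepsilon\alpha_e}.$$
The gain is $\bar d_e$, which proves the claim.

(iii) By Lemma 4(b), each call raises $\mu\{R=0\}$ by $\varepsilon/2$, and no move lowers this mass. If $\sigma=0$, there are no exceptional sets. $\square$

**Implementation.** Each operation splits at most one atom of $\mu$, so it enlarges the support by at most one set. A split in Spend moves mass
$$\Big((1-\varepsilon)k-\sum\mu(X)m_e(X)\Big)\Big/m_e(X'),$$
where the sum is over the sets moved entirely and $X'$ is the split set. A common denominator of all masses is thus multiplied by a product of $1/\varepsilon$ and numerators and denominators of values $m_e(\cdot)$. Finish multiplies it by at most $2/\varepsilon$. Bit lengths therefore grow additively, and polynomially many operations take polynomial time.

## 4. Proof of Theorem 1

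Let $\theta_j=(1+\varepsilon)^j$ for $j\in\mathbb Z$. A column $e$ is *due* in round $j$ if $e\notin D$ and $\tau_e\le\theta_j$. Perform the following rounds in increasing order of $j$.

1. For each $e\in E'$, call Spend$(e,1)$ as long as its gain would exceed $c_e/\theta_j$.
2. For each due $e\in E'$, call Finish$(e)$ while $q_e>\varepsilon/2$, and then call Retire$(e)$.

Eventually $D=E'$, so $\bar R=0$. By Lemma 6, the final $z$ is feasible.

Put $u_e=c_e/(\delta\alpha_e)$, so that $\tau_e/u_e=4\delta/\varepsilon$. By Lemma 7(i), column $e$ is used only in rounds with $u_e<\theta_j<(1+\varepsilon)\tau_e$. Rounds outside all these intervals can be skipped. The number of calls in step 1 is found by binary search, and they are executed as a single Spend. The running time is thus polynomial in the input size and $1/\varepsilon$.

Let a superscript $j$ denote values at the end of round $j$. Lemma 7(i) and monotonicity give
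$$\bar a_e^{\,j}\le\min\left\{\delta\alpha_e,\ \frac{c_e}{(1-\varepsilon)\theta_j}\right\},\qquad \bar a_e^{\,j}=0\ \text{ if }\theta_j\ge\tau_e. \tag{5}$$

Every Spend or Retire in round $j$ costs at most $\theta_j$ times its gain. Summing by parts and using the feasibility of $x^*$, their total cost is at most
$$\sum_j\theta_j(\bar R^{j-1}-\bar R^j)=\varepsilon\sum_j\theta_j\bar R^j\le\sum_{e\in E'}x_e^*\ \varepsilon\sum_j\theta_j\bar a_e^{\,j}.$$

Fix $e$ and apply (5) to $\varepsilon\sum_j\theta_j\bar a_e^{\,j}$. The rounds with $\theta_j\le u_e$ contribute at most $(1+\varepsilon)c_e$. There are at most $1+\ln(4\delta/\varepsilon)/\ln(1+\varepsilon)$ rounds with $u_e<\theta_j<\tau_e$, and each contributes at most $\varepsilon c_e/(1-\varepsilon)$. Since $\varepsilon/\ln(1+\varepsilon)\le1+\varepsilon$,
$$\varepsilon\sum_j\theta_j\bar a_e^{\,j}\le c_e\,\frac{1+\varepsilon}{1-\varepsilon}\left(1+\ln\frac{4\delta}{\varepsilon}\right).$$

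Each Finish costs at most LP, by the choice of $E'$. Therefore
$$c\cdot z\le\left[\frac{1+\varepsilon}{1-\varepsilon}\left(1+\ln\frac{4\delta}{\varepsilon}\right)+\frac{2\sigma}{\varepsilon}\right]\mathrm{LP}.$$
Take $1/\varepsilon=\lceil2+\ln\delta\rceil$ if $\sigma=0$, and $1/\varepsilon=\lceil2+\sqrt{\ln\delta}\rceil$ if $\sigma=1$. $\square$

## 5. Proof of Theorem 2

We use randomized rounding with alteration, as in [CQ]. The operations of Section 3 perform the alteration. We avoid solving the LP by the round-or-cut method of Carr, Fleischer, Leung and Phillips [CFLP].

Let $\sigma=1$ if some system has a negative rank, and $\sigma=0$ otherwise. Put
$$\gamma=\frac\sigma2,\qquad h=\frac{\varepsilon}{(1-\varepsilon)(1-\gamma)},\qquad\lambda=2\lceil\ln\Delta\rceil.$$
Let $W$ be the least integer with $(1+\varepsilon)^{W-2}\ge4\Delta\delta/\varepsilon$.

### 5.1 One trial

The input of a trial is any rational $x\ge0$, not necessarily feasible. We first buy a common stock of copies, making all random choices independently.

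- For each $e$ and each $s=1,\dots,W$, buy $N_{e,s}\in\{\lfloor hx_e\rfloor,\lceil hx_e\rceil\}$ copies of $e$, where $\mathbb E N_{e,s}=hx_e$.
- If $\sigma=1$, also buy reserve sets $Z_1,\dots,Z_{2/\varepsilon}$. Each contains one copy of $e$ with probability $\min\{1,\lambda x_e\}$.

We then process each system separately, with its own state and its own $\alpha_e,\tau_e$. Every system may use the entire stock.

Within a system, let $j_e=\min\{j:\theta_j\ge\tau_e\}$. Call $e$ *active* in round $j$ if $j_e-W<j\le j_e$. Let $P$ denote the current set of due columns, and write $x(P)=\sum_{e\in P}x_e$. Round $j$ has three steps.

1. For each active $e$, call Spend$(e,N_{e,j_e-j+1})$, using the stock.
2. Repeatedly apply the first applicable rule below, until neither applies.
   - If some $e\in P$ has $q_e\le\varepsilon/2$, call Retire$(e)$ and buy the copies it needs.
   - If $x(P)>\gamma$, call Finish on a column of $P$. For the $\ell$-th such call in this system, use a copy from $Z_\ell\cap P$ if there is one. Otherwise buy a cheapest column of $P$.
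3. If $a(X)\cdot x<R(X)$ for some $X$ in the support of $\mu$, *abort* this system and report that inequality.

The test in step 3 is also applied to the initial state. Rounds with no active column change nothing and are skipped, so there are polynomially many operations.

**Lemma 8.** If no system aborts, the purchased vector satisfies all systems. Whether or not $x$ is feasible, the expected cost of all purchases is at most $\rho_0\,c\cdot x$, where
$$\rho_0=Wh+2+\frac{2\sigma}{\varepsilon}(\lambda+2).$$

*Proof.* Fix a system $i$ and put $C_i=\sum_{e\in E_i}c_ex_e$. Let
$$U_j=\sum_{e\in E_i:\ j\le j_e-W}x_e\,\delta\alpha_e.$$

Suppose round $j$ ends without an abort. Then $\bar R^j\le\sum_ex_e\bar a_e^{\,j}$. Retired columns contribute nothing to this sum. Due columns contribute at most $\gamma\bar R^j$, since $a_e\le R$ and $x(P)\le\gamma$. Columns that have not yet become active contribute at most $U_j$. Hence
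$$(1-\gamma)\bar R^j\le U_j+\sum_{e\text{ active}}x_e\bar a_e^{\,j}. \tag{6}$$
For $j>\max_ej_e$ this gives $\bar R^j=0$, so Lemma 6 proves the first claim.

If the system aborts in round $j$, define $\bar R$ and every $\bar a_e$ to be zero at the end of that round and of all later rounds. Then (6) always holds.

*Gain from Spend.* Condition on everything that precedes a call Spend$(e,N_{e,s})$ in this system. The variable $N_{e,s}$ is independent of this history. Let $v$ be the value of $\bar a_e$ after the first $\lfloor hx_e\rfloor$ unit calls. It is determined by the history.

By Lemma 7(i), each of the $N_{e,s}$ unit calls gains at least $(1-\varepsilon)v$. Also $v\ge\bar a_e^{\,j}$. So the total gain $G_j$ of step 1 satisfies
$$\mathbb EG_j\ge(1-\varepsilon)h\sum_{e\text{ active}}x_e\,\mathbb E\bar a_e^{\,j}\ge\varepsilon\,\mathbb E\bar R^j-2\varepsilon U_j,$$
where the last inequality uses (6).

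*Cost of Retire.* Let $J_j$ be the total gain of the Retire calls in round $j$. They cost at most $\theta_jJ_j$, by Lemma 7(ii). Since $G_j+J_j\le\bar R^{j-1}-\bar R^j$,
$$\theta_j\,\mathbb EJ_j\le\theta_j\,\mathbb E\bar R^{j-1}-\theta_{j+1}\,\mathbb E\bar R^j+2\varepsilon\theta_jU_j.$$
Sum over $j\in\mathbb Z$. The first two terms telescope to zero. Moreover,
$$\theta_{j_e-W+1}\le(1+\varepsilon)^{2-W}\tau_e\le\frac{c_e}{\Delta\delta\alpha_e}.$$
The expected cost of all Retire calls is therefore at most
$$2\varepsilon\sum_j\theta_jU_j=2\sum_{e\in E_i}x_e\,\delta\alpha_e\,\theta_{j_e-W+1}\le\frac{2C_i}{\Delta}.$$

*Cost of Finish.* Finish is called only if $\sigma=1$. At the $\ell$-th call, $x(P)>1/2$, and $Z_\ell$ is independent of this system's history. So $Z_\ell$ misses $P$ with probability at most $\exp(-\lambda x(P))\le1/\Delta$. A cheapest column of $P$ costs at most $C_i/x(P)\le2C_i$. By Lemma 7(iii), the expected extra cost is at most $(2\sigma/\varepsilon)\cdot2C_i/\Delta$.

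Finally, $\sum_iC_i\le\Delta\,c\cdot x$, and the stock has expected cost at most $(Wh+2\sigma\lambda/\varepsilon)\,c\cdot x$. Adding these bounds proves the lemma. $\square$

### 5.2 Round or cut

Given a budget $B$, run the ellipsoid method [GLS] on the polytope defined by $x\ge0$, $c\cdot x\le B$ and all truncated rows. We use the following standard property: if every query is answered with a violated defining inequality, then after polynomially many queries the method correctly concludes that the polytope is empty.

The inequalities $x\ge0$ and $c\cdot x\le B$ are checked directly. At a query that satisfies them, repeat independent trials until one reports a violated row or returns a solution of cost at most $(1+\varepsilon)\rho_0B$. By Lemma 8 and Markov's inequality, each trial does one of these with probability at least $\varepsilon/(1+\varepsilon)$. In the first case, pass the row to the ellipsoid method. In the second case, stop.

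If $B\ge\mathrm{LP}$, the polytope is nonempty, so this procedure ends with a solution. Since $a_e\le R$, every feasible $x$ has $\sum_ex_e\ge1$, and so $\mathrm{LP}\ge c_{\min}:=\min_ec_e$. Try $B=c_{\min}(1+\varepsilon)^t$ for $t=0,1,\dots$. As LP has polynomial bit length, polynomially many budgets suffice. The first solution found costs at most $(1+\varepsilon)^2\rho_0\,\mathrm{LP}$.

By the choice of $W$,
$$Wh\le\frac{3\varepsilon+(1+\varepsilon)\ln(4\Delta\delta/\varepsilon)}{(1-\varepsilon)(1-\gamma)}.$$
Take $1/\varepsilon=\lceil2+\ln(\Delta\delta)\rceil$ if $\sigma=0$, and $\varepsilon=1/2$ if $\sigma=1$. This proves Theorem 2. $\square$

## 6. Proof of Theorem 3 and of the bound (2)

This section uses a single chain and Wolsey's style of analysis. For Theorem 3, put $k_e(X)=\lceil d_e(X)/\alpha_e\rceil$. For (2), assume regularity and put $k_e(X)=\lceil m_e(X)\rceil$. In both cases Lemma 4 gives
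$$d_e(X\cup Y)\le k_e(X)\,a_e(Y). \tag{7}$$

Start with $X=\emptyset$. While $R(X)>0$, choose $e\in E'$ with $d_e(X)>0$ that minimizes the price
$$p_e(X)=\frac{c_ek_e(X)}{\max\{d_e(X),\alpha_e\}}.$$
Such a column exists, because $R(E')=0$ implies $R(X)\le\sum_{e\in E'}d_e(X)$. Buy $k_e(X)$ copies of $e$ and add $e$ to $X$. Summing (7) over all steps shows that the output satisfies every row $Y$.

Let $X_0,\dots,X_\ell$ be the sets visited. Let $\pi_i$ be the largest price chosen in the first $i$ steps, with $\pi_0=0$. For $\theta\in[\pi_{i-1},\pi_i)$, put $X(\theta)=X_{i-1}$. All prices at $X(\theta)$ exceed $\theta$.

A step with $d_e<\alpha_e$ is exceptional. It is therefore the last step, buys one copy, and costs at most $\sigma\,\mathrm{LP}$. The other steps together cost at most
$$\sum_i\pi_i\big(R(X_{i-1})-R(X_i)\big)=\int_0^{\pi_\ell}R(X(\theta))\,d\theta\le\sum_{e\in E'}x_e^*I_e,$$
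where $I_e=\int_0^{\pi_\ell}a_e(X(\theta))\,d\theta$.

For the first choice of $k_e$, write $u=\theta\alpha_e/c_e$ and $s=d_e(X(\theta))/\alpha_e$. Then $a_e(X(\theta))\le\alpha_e\min\{\delta,s\}$. If $u>1$ and $s>0$, the price inequality reads $u<\lceil s\rceil/\max\{s,1\}$. It forces $s>1$, $u<2$ and $s<1/(u-1)$. Hence
$$I_e\le c_e\left(\delta+\int_1^2\min\Big\{\delta,\frac1{u-1}\Big\}\,du\right)=c_e(\delta+1+\ln\delta).$$
This proves Theorem 3.

For the second choice, $p_e\le bc_e/\max\{a_e,\alpha_e\}$. Hence
$$I_e\le\int_0^{bc_e/\alpha_e}\min\{\delta\alpha_e,\ bc_e/\theta\}\,d\theta=bc_e(1+\ln\delta),$$
which proves (2). $\square$

## 7. Lower bounds

### 7.1 Regular systems

**Hardness.** Trevisan [T] showed that set cover with sets of size at most $B$ cannot be approximated within $\ln B-O(\ln\ln B)$ unless P = NP. Use the encoding of [PVW]: the columns are the sets, $\mathcal L=2^E$, $a_{S,e}=|e|$ for $e\in S$, and $r(S)$ counts the points not covered by sets outside $S$.

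This system is regular and has $r\ge0$. Its nonzero truncated entries lie in $[1,B]$, so $\delta\le B$. Thus the leading constant in Theorem 1 is optimal unless P = NP. For $r\ge0$, the ratio is optimal up to an additive $O(\ln\ln\delta)$.

**Integrality gap.** A *chain solution* is obtained by ordering the columns and buying $\lceil m_{e_i}(\{e_1,\dots,e_{i-1}\})\rceil$ copies of $e_i$. The next example sharpens the geometric construction in [PVW].

**Proposition 9.** For all $\delta>1$ and $\eta>0$, there is a regular system with $r\ge0$ and parameter at most $\delta$ in which:

- every integer solution costs at least $(1-\eta)\ln\delta\cdot\mathrm{LP}$;
- every chain solution costs at least $2(1-\eta)\ln\delta\cdot\mathrm{LP}$.

*Proof.* Let $t\ge2$ be an integer and $\beta=1-1/t$. Let $K$ be the largest integer with $\beta^{-(K-1)}\le\delta$, so that $K\ge(t-1)\ln\delta$. Take $n=tK$ columns of unit cost and $\mathcal L=2^E$. For a row $S$ with $k=n-|S|$, put
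$$r(S)=\sum_{j=k}^{K-1}\beta^j,\qquad a_{S,e}=\beta^{k+1}\quad(e\in S).$$

Properties (P1)–(P3) are clear. With $s=|T\setminus S|$, each side of (P4) has the form $\sum_{j=0}^{s-1}\beta^{j-1}\mathbf 1[k+j<K]$. On the left $k=n-|T|$, and on the right $k=n-|S\cup T|$. So (P4) holds.

Rows with $k<K$ are unchanged by truncation and have $m_e=1/\beta\in(1,2]$. All other truncated rows vanish. The parameter is therefore at most $\delta$.

Since $r(S)\le t\beta^k$, the uniform vector $x_e=t/(\beta(n-K))$ is feasible. This gives $\mathrm{LP}\le t/\beta^2$. An integer solution needs at least $K$ columns in its support, since otherwise it violates the row complementary to its support. Every chain solution costs exactly $2K$. Finally $K/\mathrm{LP}\ge\beta^3\ln\delta$, and we take $t$ large. $\square$

### 7.2 Systems that are not regular

**The axioms do not imply (1).** Take the rows $\emptyset\subset\{1\}\subset\{1,2\}$, unit costs, and the constraints
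$$0\ge0,\qquad x_1\ge2,\qquad 3x_1+x_2\ge3.$$
For comparable rows, (P4) is vacuous or holds with equality. So this is a greedy system, and $A'=A$. But (1) would require $2/1\le3/3$.

The algorithm of [PVW] makes column 1 tight first, passes to the empty row, and returns the infeasible vector $(1,0)$. The faulty step in their Lemma 3 is the assertion that $T'=T$ in (3).

**Proposition 10.** For every $\delta>1$, there are greedy systems with $r\ge0$ and parameter $\delta$ whose integrality gaps are at least $\delta-o(1)$.

*Proof.* Let $n>\delta^2$. Take columns $e_1,\dots,e_n$ of cost 1 and columns $f_1,\dots,f_n$ of cost $\delta^2$. The rows are $\emptyset$ and
$$T_I=\{e_1,\dots,e_n\}\cup\{f_i:i\in I\},\qquad I\subseteq\{1,\dots,n\}.$$
This family is closed under union and intersection, so (P3) holds. Put $r(\emptyset)=0$ and
$$r(T_I)=\frac\delta n\big(\delta|I|+n-|I|\big).$$
In row $T_I$, column $e_i$ has coefficient $\delta$ if $i\in I$ and 1 otherwise. Column $f_i$ has coefficient $\delta(\delta-1)/n$ if $i\in I$.

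Properties (P1) and (P2) are clear. For incomparable rows, (P4) involves only the constant columns $f_i$, and it holds because $r(T_I)$ is affine in $|I|$. Since $\phi_{e_i}T_I=\emptyset$ and $r(T_I)\ge\delta$, truncation leaves the columns $e_i$ unchanged. It also leaves the columns $f_i$ unchanged, as their coefficients equal the rank differences. So the parameter is $\delta$.

The vector with $x_{e_i}=\delta/n$ and $x_{f_i}=0$ is feasible, so $\mathrm{LP}\le\delta$.

An integer solution of cost less than $\delta^2$ uses no $f_i$. For such a solution, $I=\{i:x_{e_i}=0\}$ has more than $n-\delta^2$ elements. The left side of row $T_I$ equals the cost of the solution, which is therefore at least $r(T_I)\ge\delta^2(1-\delta^2/n)$. Now let $n\to\infty$. $\square$

So regularity cannot be dropped from Theorem 1, and the leading constant in Theorem 3 is optimal relative to LP.

## 8. Remaining questions

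We have not determined the second-order terms in Theorems 1 and 3. With negative ranks, Theorem 2 does not attain leading constant 1, although [CQ] does in the special case of covering programs with upper bounds. Theorem 2 is also incomparable with the bound $k(\delta+1)$ of [PVW], because $k$ can be constant when $\Delta$ is large.
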